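\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\ptt}{Part}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}
\title[Decoupling via convex position]{$\ell^2$ Decoupling for Curves with Vanishing Curvature via Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $\ell^2$ decoupling theorem of Biswas, Gilula, Li, Schwend and Xi for plane curves whose curvature vanishes or blows up at finitely many points. It uses no earlier decoupling theorem, no approximation by parabolas and no H\"older hypothesis. The rectangle in the original statement must be widened when the curvature vanishes to positive order at a point with non-horizontal tangent, and we find the sharp exponent for its width.
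\end{abstract}

\maketitle

\section{Introduction}

For $g\in L^1([0,1])$ and an interval $\Delta\subset[0,1]$, the extension operator of the curve $\gamma(t)=(t,\varphi(t))$ is
$$
E_\Delta g(x_1,x_2)=\int_\Delta g(t)\,e^{2\pi i(tx_1+\varphi(t)x_2)}\,dt .
$$
We are concerned with the decoupling inequality
\begin{equation}\label{dec}
\|E_{[0,1]}g\|_{L^p(\omega)}\le C_\ep\,\delta^{-\ep}\Bigg(\sum_{\Delta\in\ptt_{\delta^{1/2}}([0,1])}\|E_\Delta g\|_{L^p(\omega)}^2\Bigg)^{1/2},
\end{equation}
where $2\le p\le6$, $0<\delta\le1$ and $\omega$ is a weight. Usually $\ptt_{\delta^{1/2}}([0,1])$ is a partition into intervals of length $\delta^{1/2}$. We allow any partition into intervals of length at least $\delta^{1/2}$, except that the first and the last may be shorter.

Such inequalities go back to Wolff \cite{W}. Bourgain and Demeter \cite{BD} proved \eqref{dec} for curves of nonvanishing curvature; a shorter proof for the parabola is in \cite{GLYZ}. Biswas, Gilula, Li, Schwend and Xi \cite{BGLSX} allowed the curvature to vanish or blow up at finitely many points. They decompose dyadically around these points, normalize each piece, and feed the Bourgain--Demeter theorem into the iteration of Pramanik and Seeger \cite{PS}, using H\"older bounds on $\varphi''$ to approximate the curve by parabolas. Versions with partitions adapted to the curve were later proved by Demeter \cite[\S12.6]{D} for analytic curves and by Yang \cite{Y} for polynomials, again starting from \cite{BD}, and by Roy \cite{R} for all convex curves, by a high/low argument.

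In the proof below, curvature enters only to check that three consecutive arcs, slightly thickened, turn the right way. Our model case is therefore one with no curve in it. Call a sequence of points in $\R^2$ a \emph{convex chain} if both their first coordinates and the slopes of the segments joining consecutive points increase strictly. Nonempty bounded sets $\theta_1,\dots,\theta_N$ are \emph{in convex position} if every choice of points $v_n\in\theta_n$ is a convex chain.

\begin{theorem}\label{model}
Let $\theta_1,\dots,\theta_N$ be in convex position, and let $f_n\in L^2(\R^2)$ have Fourier transform vanishing outside $\theta_n$. Then for $2\le p\le 6$ and $\ep>0$,
$$
\Big\|\sum_n f_n\Big\|_p\le C_\ep N^\ep\Big(\sum_n\|f_n\|_p^2\Big)^{1/2},
$$
where $C_\ep$ depends only on $\ep$.
\end{theorem}

The scheme of its proof is due to Cushman, Demeter and Wu \cite{CDW1}. They bounded the three-fold additive energy of $N$ points on a strictly convex curve using the interlacing of triples with equal sums, projections onto disjoint sectors, and a recursion on $N$. In \cite{CDW2} they refined this to a diameter-free decoupling inequality for the parabola, which involves the overlap of thickened triple sums. (We know \cite{CDW2} only in part, and it may have more in common with Section 2.) What we add is that interlacing is needed only for frequencies from six \emph{different} sets. The other terms are removed by inclusion--exclusion, as in the theory of Type IV superorthogonality \cite{GPRY,Z}. The shapes and sizes of the sets then play no role, which is why degenerate curves cost nothing extra.

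\begin{definition}\label{order}
The \emph{right and left orders} of $\varphi''$ at $z$ are
$$
\rho^\pm(z)=\lim_{t\to z^\pm}\frac{\log|\varphi''(t)|}{\log|t-z|},
$$
when these limits exist. At $0$ and $1$ only one side is considered. If $\rho^\pm(z)>-1$, then $\varphi''$ is integrable on that side of $z$, so $\varphi'$ has a finite one-sided limit $\varphi'(z^\pm)$.
\end{definition}

To an axis-parallel rectangle $R$ with center $y$, width $A$ and height $B$ (we say of size $A\times B$) we attach the weight
$$
\omega_R(x)=\big(1+|T_R(x-y)|\big)^{-200},\qquad T_Rx=(x_1/A,\,x_2/B).
$$

\begin{theorem}\label{main}
Let $Z\subset[0,1]$ be finite, and let $\varphi$ be $C^2$ with $\varphi''\neq0$ on $[0,1]\setminus Z$. Assume that the orders $\rho^\pm(z)$, $z\in Z$, exist and lie in $(-1,\infty)$. Put
\begin{align*}
r&=\max\big(\{2\}\cup\{\rho^\pm(z)+2:\ z\in Z\}\big),\\
r_*&=\max\big(\{2\}\cup\{\rho^\pm(z)+2:\ z\in Z,\ \varphi'(z^\pm)\ne0\}\big).
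\end{align*}
Then \eqref{dec} holds with $\omega=\omega_R$ for all $2\le p\le6$, $\ep>0$ and $g\in L^1([0,1])$, whenever $R$ has size $A\times B$ with $A\ge\delta^{-r_*/2}$ and $B\ge\delta^{-r/2}$. The constant depends only on $\ep$ and $\varphi$.
\end{theorem}

Letting $A=B\to\infty$ gives \eqref{dec} with $\omega=1$ as well.

Our assumption on the orders is hypothesis (1) of \cite[Theorem 1.3]{BGLSX}. Hypothesis (2) there and the H\"older continuity of $\varphi''$ are not needed. The conclusion there is stated for rectangles of size $\delta^{-1}\times\delta^{-r/2}$. Theorem \ref{main} gives exactly this when $r_*=2$, for instance for the curves $(t,t^{1+\nu})$, $\nu>0$. \emph{When $r_*>2$, as for $\varphi(t)=t+t^4$, that statement is false for every $2<p\le6$}, and the exponent $r_*$ is the right one:

\begin{proposition}\label{sharp}
Let $\varphi$ be as in Theorem \ref{main}, $2<p\le 6$ and $2\le s<r_*$. For the usual partition and rectangles $R$ of size $\delta^{-s/2}\times\delta^{-r/2}$, inequality \eqref{dec} with $\omega=\omega_R$ fails for some $\ep>0$.
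\end{proposition}

For $p=2$ the original statement is just Plancherel's theorem (see the remark after Lemma \ref{arcs}). We thus prove it in every case in which it is true. Its consequence for general curves, \cite[Corollary 1.5]{BGLSX}, needs no correction.

\begin{corollary}\label{general}
Let $(\varphi_1,\varphi_2)$ be a smooth regular curve on $[0,1]$, and let $r\ge2$. Suppose that $W=\varphi_1'\varphi_2''-\varphi_2'\varphi_1''$ has finitely many zeros, each of order at most $r-2$. Then the extension operator with phase $\varphi_1(t)x_1+\varphi_2(t)x_2$ satisfies \eqref{dec} with $\omega=\omega_R$, for every square $R$ of side $\delta^{-r/2}$.
\end{corollary}

Theorem \ref{model} is proved in Section 2. In Section 3 we deduce Theorem \ref{main}, and then prove Proposition \ref{sharp} and Corollary \ref{general}.

\medskip
{\bf Notation and standard facts.} We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $\ep$ and, in Section 3, on the curve. We write $X\sim Y$ if $X\lesssim Y\lesssim X$. The Fourier multiplier with symbol $1_V$ is denoted by $\Pi_V$. Besides Plancherel's theorem we use two classical results.

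\emph{The theorem of M. Riesz} \cite{G}. For a half-plane $V$ and $1<q<\infty$, the operator $\Pi_V$ is bounded on $L^q(\R^2)$ by a constant depending only on $q$. Taking products and sums, the same holds for triangles and for double sectors $\{\xi:\xi_2/\xi_1\in S\}$, where $S$ is an interval.

\emph{Riesz--Thorin interpolation for mixed norms} \cite{BP}. Let $1\le s_j,q_j<\infty$. If a linear map $\ell^{s_j}(L^{q_j})\to L^{q_j}$ has norm at most $M_j$ for $j=0,1$, then its norm $\ell^{s}(L^{q})\to L^{q}$ is at most $M_0^{1-\tau}M_1^\tau$, where $0\le\tau\le1$ and $(\frac1s,\frac1q)=(1-\tau)(\frac1{s_0},\frac1{q_0})+\tau(\frac1{s_1},\frac1{q_1})$.

\section{Proof for the model case of sets in convex position}

By the three-chord inequality, the slope of the chord joining two different points of a convex chain increases strictly with the index of either endpoint. In particular, convex position passes to subfamilies. Let $f_n$ be as in Theorem \ref{model} and put $f=\sum_nf_n$. These functions lie in $L^2\cap L^\infty$, because the $\theta_n$ are bounded.

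\begin{lemma}\label{step}
Split $\{1,\dots,N\}$ into consecutive, possibly empty, blocks $I_1,\dots,I_K$, and let $F_i=\sum_{n\in I_i}f_n$. If
$$
\max_i\|F_i\|_6^2\le X\qquad\text{and}\qquad \sum_n\|f_n\|_6^2\le K^{-4}X,
$$
then $\|f\|_6^2\le C_\ep K^{1+\ep}X$.
\end{lemma}

\begin{proof}
Normalize $X=1$ and put $\sigma=(\sum_n|f_n|^2)^{1/2}$, so that $\|\sigma\|_6^2\le K^{-4}$. The lemma follows from the two estimates
\begin{align}
\|f\|_6^6&\lesssim K\Big\|\sum_i|F_i|^2\Big\|_3^3+K^3,\label{first}\\
\Big\|\sum_i|F_i|^2\Big\|_3&\lesssim K^{2/3+\ep}.\label{second}
\end{align}

\emph{Proof of \eqref{first}.} Expand $f^3=\sum_\bi c_\bi F_\bi$ over triples $\bi=(i_1,i_2,i_3)$ with $i_1\le i_2\le i_3$, where $F_\bi=F_{i_1}F_{i_2}F_{i_3}$ and $1\le c_\bi\le6$. Group the triples by the value of $m(\bi)=i_1-i_2+i_3\in\{1,\dots,K\}$. By Cauchy--Schwarz,
$$
\|f\|_6^6\le K\sum_{m=1}^K\Big\|\sum_{m(\bi)=m}c_\bi F_\bi\Big\|_2^2\le 36K\sum_{m(\bi)=m(\bj)}|\langle F_\bi,F_\bj\rangle| .
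$$
The terms with $\bi=\bj$ add up to at most $\|\sum_i|F_i|^2\|_3^3$. There are at most $K^6$ others, so it suffices to show that each is $O(K^{-4})$. Fix $\bj=(i_4,i_5,i_6)\ne\bi$ with $m(\bj)=m(\bi)$, and write
\begin{equation}\label{six}
\langle F_\bi,F_\bj\rangle=\int\sum_{n_1\in I_{i_1},\dots,n_6\in I_{i_6}}f_{n_1}f_{n_2}f_{n_3}\overline{f_{n_4}f_{n_5}f_{n_6}} .
\end{equation}

We claim that a term with $n_1,\dots,n_6$ distinct has integral zero. Permuting indices that lie in the same block, we may assume $n_1<n_2<n_3$ and $n_4<n_5<n_6$. If the integral is not zero, Plancherel's theorem gives points $v_a\in\theta_{n_a}$ with $v_1+v_2+v_3=v_4+v_5+v_6$. These six points belong to one convex chain, so the chords
$$
v_{a+3}-v_a=d_a\,(1,s_a),\qquad a=1,2,3,
$$
have $d_a\neq0$ and $s_1<s_2<s_3$. The chords add up to zero, whence
$$
(s_2-s_1)d_1=(s_3-s_2)d_3,\qquad d_2=-d_1-d_3 .
$$
Thus $d_1,-d_2,d_3$ have the same sign, and the integers $i_4-i_1$, $i_2-i_5$, $i_6-i_3$ are all $\ge0$ or all $\le0$. Their sum is $m(\bj)-m(\bi)=0$. Hence $\bi=\bj$, a contradiction.

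We may therefore insert the factor $1-\prod_{a<b}(1-1_{n_a=n_b})$ into the sum in \eqref{six}. Multiplying it out gives $2^{15}-1$ signed sums, each restricted only by a nonempty set of equalities $n_a=n_b$. These equalities divide the six positions into classes, and the sum factors over the classes. A class with one position contributes some $F_i$ or $\overline{F_i}$. A class with $k\ge2$ positions contributes a factor of modulus at most $\sum_n|f_n|^k\le\sigma^k$, and there is at least one such class. H\"older's inequality now gives $|\langle F_\bi,F_\bj\rangle|\le2^{15}\|\sigma\|_6^2\le2^{15}K^{-4}$.

\emph{Proof of \eqref{second}.} We have $\sum_i|F_i|^2=\sigma^2+\sum_iG_i$, where
$$
G_i=|F_i|^2-\sum_{n\in I_i}|f_n|^2=\sum_{n,n'\in I_i,\ n\ne n'}f_n\overline{f_{n'}},\qquad \|G_i\|_3\le2 .
$$
The frequencies of $G_i$ are chords joining two different sets of the block $I_i$. For $i<j$, every such chord has smaller slope than every such chord of the block $I_j$. So there are disjoint double sectors $V_i$ with $G_i=\Pi_{V_i}G_i$.

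The map $(u_i)\mapsto\sum_i\Pi_{V_i}u_i$ has norm at most $1$ from $\ell^2(L^2)$ to $L^2$ by Plancherel, and at most $C_qK$ from $\ell^q(L^q)$ to $L^q$, $3<q<\infty$, by the theorem of M. Riesz. By interpolation its norm from $\ell^3(L^3)$ to $L^3$ is at most $(C_qK)^{q/(3q-6)}$, which is $\lesssim K^{1/3+\ep}$ for $q$ large in terms of $\ep$. Hence $\|\sum_iG_i\|_3\lesssim K^{1/3+\ep}K^{1/3}$. Since $\|\sigma^2\|_3\le1$, this proves \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
First let $p=6$. Fix $K\ge2$ so large that the constant in Lemma \ref{step} is at most $K^\ep$. We claim that if $N\le K^l$ and all $\|f_n\|_6\le1$, then
$$
\|f\|_6^2\le K^{5+l(1+2\ep)} .
$$
This is clear for $l=0$. To pass from $l-1$ to $l$, apply the lemma to $K$ blocks of at most $K^{l-1}$ indices each, with $X=K^{5+(l-1)(1+2\ep)}\ge K^4N$. It follows that in general
$$
\|f\|_6\lesssim N^{1/2+\ep}\max_n\|f_n\|_6 .
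$$
Now rank the norms $\|f_n\|_6$ as $a_1\ge\dots\ge a_N$, so that $a_k\le k^{-1/2}\|a\|_{\ell^2}$. By the last estimate, the sum of the functions with rank in $[2^j,2^{j+1})$ has $L^6$ norm $\lesssim2^{j\ep}\|a\|_{\ell^2}$. Summing over $2^j\le N$ settles the case $p=6$.

To interpolate, we enlarge the sets to triangles. Fix points $v_n\in\theta_n$. For $3\le n\le N-2$, let $V_n\supset\theta_n$ be the set of $v$ for which $v_{n-2},v_{n-1},v,v_{n+1},v_{n+2}$ is a convex chain. It is the open triangle below the line $v_{n-1}v_{n+1}$ and above the lines $v_{n-2}v_{n-1}$ and $v_{n+1}v_{n+2}$.

Restrict $n$ to one residue class modulo $3$. If each such $v_n$ is moved anywhere in $V_n$, the sequence $v_1,\dots,v_N$ remains a convex chain, since at most one of any three consecutive points has moved. So these triangles are in convex position, and in particular disjoint. The map $(u_n)\mapsto\sum_n\Pi_{V_n}u_n$ therefore has norm at most $1$ from $\ell^2(L^2)$ to $L^2$. By the case $p=6$ and the theorem of M. Riesz, it has norm $\lesssim N^\ep$ from $\ell^2(L^6)$ to $L^6$. Interpolate and take $u_n=f_n$. Adding the three residue classes and the at most four omitted functions finishes the proof.
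\end{proof}

\section{Proof of Theorem \ref{main}}

Localizing to $R$ thickens each arc by the dual rectangle. Separated arcs remain in convex position if the curve leaves its tangent lines by more than this thickness.

\begin{lemma}\label{arcs}
Let $\varphi$ be $C^2$ on a compact interval $J\subset[0,1]$, let $R$ have size $A\times B$, and let $H>2/A$. Suppose that
\begin{equation}\label{bend}
\frac{|\varphi'(t)|}{A}+\frac1B<\frac{H^2}4\min_{s\in J,\ |s-t|\le H}|\varphi''(s)|\qquad\text{for all }t\in J .
\end{equation}
If $\Delta_1,\dots,\Delta_N\subset J$ are intervals at mutual distances at least $H$, then for $2\le p\le6$,
$$
\Big\|\sum_nE_{\Delta_n}g\Big\|_{L^p(\omega_R)}\lesssim N^\ep\Big(\sum_n\|E_{\Delta_n}g\|^2_{L^p(\omega_R)}\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
By \eqref{bend}, $\varphi''$ has no zero in $J$. Reflecting $x_2$ if necessary, assume $\varphi''>0$. Number the intervals from left to right.

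Fix a nonzero Schwartz function $\psi\ge0$ with $\widehat\psi$ supported in $[-1,1]^2$, and let $\eta=\psi*(1+|\cdot|)^{-200/p}$. Since $1+|x+x'|\le(1+|x|)(1+|x'|)$, we have $\eta(x)\sim(1+|x|)^{-200/p}$. Put $\eta_R(x)=\eta(T_R(x-y))$, where $y$ is the center of $R$. Then $\|F\|_{L^p(\omega_R)}\sim\|\eta_RF\|_p$ for every $F$. The function $f_n=\eta_RE_{\Delta_n}g$ is in $L^2$, and its Fourier transform vanishes outside
$$
\theta_n=\gamma(\Delta_n)+R^*,\qquad R^*=[-1/A,1/A]\times[-1/B,1/B].
$$
By Theorem \ref{model}, it suffices to show that these sets are in convex position.

Let $v_n\in\gamma(t_n)+R^*$ with $t_n\in\Delta_n$. The first coordinates increase because $H>2/A$. Fix $1<n<N$, and let
$$
\lambda(\xi)=\xi_2-\varphi(t_n)-\varphi'(t_n)(\xi_1-t_n)
$$
be the height above the tangent line at $t_n$. A shift by an element of $R^*$ changes $\lambda$ by at most $w=|\varphi'(t_n)|/A+1/B$. Convexity, Taylor's theorem and \eqref{bend} give $\lambda(\gamma(t_{n\pm1}))\ge\lambda(\gamma(t_n\pm H))>2w$. Hence $\lambda(v_{n\pm1})>w\ge\lambda(v_n)$. So the segment $v_{n-1}v_n$ has slope less than $\varphi'(t_n)$, and the segment $v_nv_{n+1}$ has slope greater than $\varphi'(t_n)$.
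\end{proof}

We remark that for any curve and any $A\ge\delta^{-1/2}$, the sets $\gamma(\Delta)+R^*$, with $\Delta\in\ptt_{\delta^{1/2}}([0,1])$, lie in vertical strips of bounded overlap. Multiplying by $\eta_R$ and using Plancherel's theorem then gives \eqref{dec} for $p=2$.

\begin{proof}[Proof of Theorem \ref{main}]
Add $0$ and $1$ to $Z$. A newly added point has order $0$, so $r$ and $r_*$ do not change. We may assume that $\ep<1/2$ and $\ep<1+\rho^\pm(z)$ for all $z\in Z$. We may also assume that $\delta$ is small in terms of $\ep$ and $\varphi$, since otherwise the partition has $O(1)$ intervals. Put
$$
h=\delta^{1/2},\qquad M=\lceil h^{-\ep}\rceil,\qquad H=Mh .
$$
Then $2/A\le 2h^2<H$. For consecutive points $z<z'$ of $Z$, we check \eqref{bend} on $J=[z+2H,z'-2H]$.

By symmetry, let $t$ lie in the left half of $J$. Write $d=t-z\in[h,1]$ and $\rho=\rho^+(z)$, and let $\mu$ be the minimum in \eqref{bend}. By Definition \ref{order} and continuity,
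\begin{equation}\label{power}
u^{\rho+\ep}\lesssim|\varphi''(z+u)|\lesssim u^{\rho-\ep},\qquad 0<u\le\tfrac34(z'-z).
\end{equation}
Since $H\le d/2$, this gives $\mu\gtrsim d^{\rho+\ep}\ge h^{r-2+\ep}$, and so $1/B\le h^r\lesssim h^{2-\ep}\mu$. If $\varphi'(z^+)\ne0$, the same computation with $r_*$ gives $|\varphi'(t)|/A\lesssim h^{r_*}\lesssim h^{2-\ep}\mu$, because $\varphi'$ is bounded. If $\varphi'(z^+)=0$, integrating \eqref{power} gives $|\varphi'(t)|\lesssim d^{\rho+1-\ep}\lesssim\mu$, and so $|\varphi'(t)|/A\lesssim h^2\mu$. In both cases
$$
\frac{|\varphi'(t)|}A+\frac1B\lesssim h^{2-\ep}\mu\le h^\ep H^2\mu,
$$
which implies \eqref{bend} for small $\delta$.

Sort the partition intervals contained in each $J$ into $M+1$ families, according to their position modulo $M+1$. Each family is $H$-separated and has $O(h^{-1})$ members, so by Lemma \ref{arcs} it decouples with constant $\lesssim h^{-\ep}$. The remaining intervals meet the $2H$-neighborhood of $Z$. There are $O(M)$ of them, and we let each be a family by itself. The triangle inequality and Cauchy--Schwarz over all $O(M)$ families give \eqref{dec} with constant $\lesssim M^{1/2}h^{-\ep}\lesssim\delta^{-\ep}$.
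\end{proof}

It remains to justify the width of the rectangle and to treat general curves.

\begin{proof}[Proof of Proposition \ref{sharp}]
By symmetry, suppose that $\rho^+(z)=r_*-2$ and $c=\varphi'(z^+)\neq0$. Let $h=\delta^{1/2}$ be small, let $A=h^{-s}$, and center $R$ at the origin. Choose $\kappa$ with $s/r_*<\kappa<1$, and put $L=h^\kappa$ and $g=1_{(z,z+L)}$. On $(z,z+L)$ we have $|\varphi'|\ge|c|/2$ and
$$
|\varphi(t)-\varphi(z^+)-c(t-z)|\le L^{r_*-o(1)}\le 1/A .
$$
Hence $|E_{[0,1]}g|\ge L/2$ on the parallelogram $|x_1+cx_2|\le1/(20L)$, $|x_2|\le A/20$. Its area is $\sim A/L$, and $\omega_R\sim1$ on it. Thus
$$
\|E_{[0,1]}g\|_{L^p(\omega_R)}^p\gtrsim AL^{p-1}.
$$
On the other hand, for fixed $x_1$, the substitution $u=\varphi(t)$ and Plancherel's theorem in $x_2$ give $\int|E_\Delta g|^2dx_2\lesssim h$. Since $|E_\Delta g|\le h$ and $\omega_R(x)\le(1+|x_1|/A)^{-200}$,
$$
\|E_\Delta g\|_{L^p(\omega_R)}^p\lesssim Ah^{p-1}.
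$$
Only $O(L/h)$ intervals $\Delta$ contribute. The constant in \eqref{dec} must therefore be $\gtrsim(L/h)^{1/2-1/p}$, which is a positive power of $\delta^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
We reduce to graphs, as in \cite{BGLSX}. Cut $[0,1]$ into finitely many closed intervals $U$, on each of which one of $\varphi_1',\varphi_2'$ has no zero. The $O(1)$ partition intervals containing a cut point are handled by the triangle inequality, so we may set $g=0$ on them and treat one $U$ at a time.

Say $\varphi_1'\ne0$ on $U$. The substitution $s=\varphi_1(t)$ turns the arc into a smooth graph with second derivative $W/(\varphi_1')^3$, whose zeros have order at most $r-2$. The remaining partition intervals in $U$ become intervals of length $\gtrsim\delta^{1/2}$. After an affine change of $s$ taking $\varphi_1(U)$ to $[0,1]$, Theorem \ref{main} applies at a scale $\sim\delta$, with both sides of the rectangle $\sim\delta^{-r/2}$. This suffices, because concentric rectangles with comparable sides have comparable weights.
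\end{proof}

\end{document}
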